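\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\bx}{\bar x}

\begin{document}

\title[Immune status with feedback]{Global stability and oscillations in a model of immune status with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Immune status, waning and boosting, endemic equilibrium, global stability, optimal transport, periodic solution}
\subjclass[2020]{92D30; 35Q92; 35B40; 60J76}

\begin{abstract}
We study waning and boosting of immunity in a population which generates its own force of infection. The distribution of immune status then satisfies a nonlinear transport equation with jumps. We prove that the endemic equilibrium is globally asymptotically stable if protection wanes along a convex curve and boosting does not amplify differences between individuals. No smallness condition is imposed. Both hypotheses are sharp: every non-convex waning curve sustains periodic epidemics for some non-expansive boosting map, and every waning curve does so for some map with Lipschitz constant arbitrarily close to one. The stability proof uses a Lyapunov functional which is an optimal transport cost.
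\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
For many infections immunity declines with time and is renewed by later encounters with the pathogen. Diekmann, de Graaf, Kretzschmar and Teunis \cite{DGKT} described this by a flow with jumps: the immune status satisfies $x'=F(x)$ between encounters, and an encounter changes $x$ to $G(x)$. They proved that the distribution of the status converges to a stationary one. Pich\'or and Rudnicki extended this result to more general maps $G$ \cite{PR20} and then to general distributions of the time between infections \cite{PR23}.

In these papers the infection pressure is prescribed, so the problem is linear. In a real population the pressure depends on the immune status of its members, as the closing remarks of \cite{PR23} point out. Once this feedback is included, convergence is no longer automatic. The basic question is which laws of waning and boosting lead to a steady endemic level and which can produce recurrent waves.

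Models with feedback go back to Kermack and McKendrick \cite{KM32}; see also \cite{Inaba}. In their model susceptibility depends on the time since the last recovery. Hethcote, Stech and van den Driessche \cite{HSD} showed that a delay in the loss of immunity can cause oscillations. Thieme and Yang \cite{TY} proved persistence, gave sufficient conditions on the reinfection rate for local and global stability, and showed that a step function can give instability. Forien, Pang, Pardoux and Zotsa-Ngoufack \cite{FPPZ} conjectured that, under suitable assumptions, solutions of a more general model converge to the endemic equilibrium. A conditional local stability theorem is proved in \cite{GZ}.

Less is known when the status after an encounter depends on the status before it. Barbarossa and R\"ost \cite{BR} formulated a general model of this kind and studied its disease-free state. Stability switches, bistability and periodic solutions have been found in special cases, largely by numerical methods \cite{BPR,SPWBR,TMS}. We know of no earlier theorem on global stability of the endemic state for general waning and boosting laws.

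In this paper we couple the flow with jumps to the standard equation for the number of infectives. We measure immune status by protection, so that an encounter infects an individual of status $x$ with probability $1-x$. The state of the system is the distribution $\mu_t$ of the status together with the force of infection $\Lambda(t)$. Suppose that $F$ is nonincreasing, which means that protection is a convex function of time, and that $|G(x)-G(y)|\le |x-y|$. Our main result (Theorem~\ref{t:stab}) states that, whenever an endemic equilibrium $(\mu_*,\Lambda_*)$ exists, it is unique and stable, and
\[
\lim_{t\to\infty}\big(\|\mu_t-\mu_*\|+|\Lambda(t)-\Lambda_*|\big)=0
\]
for every solution with $\Lambda(0)>0$. Here $\|\cdot\|$ is the total variation norm. The convergence is exponential if $F'<0$. If every encounter boosts immunity, as in \cite{DGKT,PR20}, then $G$ is otherwise arbitrary; it may be random and need not be monotone. If the chance of a boost depends on the status, we need a product form of the law of $G$. This covers the reset to a fixed level used by Kermack and McKendrick.

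We also prove a converse (Theorem~\ref{t:per} and Corollary~\ref{c:iff}). If $F'$ is positive at a single point, then some deterministic non-expansive map $G$ produces a periodic solution. Thus \emph{convexity of the waning curve is necessary and sufficient for global stability under all such boosting rules}. Moreover, the Lipschitz constant $1$ cannot be increased for any waning curve.

The difficulty is that the feedback destroys linearity and order preservation, so the theory of stochastic semigroups used in \cite{PR20,PR23} is not enough. We construct a bounded functional $V\ge0$ on probability measures such that, for an arbitrary force of infection,
\begin{equation}
\label{intro}
\frac{d}{dt}V(\mu_t)\le-\Big(\frac{\Lambda(t)}{\Lambda_*}-1\Big)\big(S(t)-S_*\big),
\end{equation}
where $S$ is the mean susceptibility. The right-hand side cancels against the derivative of the classical Volterra function of $\Lambda$. The functional $V$ is the cost of transporting $\mu_t$ to $\mu_*$, with a cost function determined by $F$.

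Several ingredients are known. Inequalities of the type \eqref{intro} are the dissipation inequalities of Willems \cite{Willems}. The stabilizing effect of convex kernels in scalar Volterra equations was shown by Levin \cite{Levin}. Transport with Bregman costs was studied in \cite{CJ}, and transport distances were applied to structured population equations by Fournier and Perthame \cite{FP}. What is new here is the choice of the cost and the inequality \eqref{intro}.

Section~\ref{s:model} contains the model and the assumptions. Section~\ref{s:const} treats a constant force of infection. In Section~\ref{s:V} we prove \eqref{intro}, and in Section~\ref{s:stab} we deduce global stability. Periodic solutions are constructed in Section~\ref{s:per}. The last section gives examples and states what is left open.

\section{Description of the model}
\label{s:model}
The status takes values in $[0,\bx]$, where $\bx\in(0,1]$ is the highest attainable protection. Each individual encounters the pathogen at rate $\Lambda(t)$. An encounter causes an infection with probability $1-x$. An infection always boosts immunity, and any other encounter boosts it with probability $1-\theta$, where $\theta\in[0,1]$. Hence an encounter results in a boost with probability
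\[
h(x)=1-\theta x .
\]
For $\theta=0$ every encounter boosts, and for $\theta=1$ only infections do. A boost changes $x$ to $G(x)$. As in \cite{DGKT,PR23}, this change is instantaneous. We allow $G$ to be a random map, drawn independently at each boost. Throughout the paper we assume:
\begin{itemize}
\item[(A1)] $F\in C^1[0,\bx]$, $F(0)=0$, $F'(0)<0$, and $F(x)<0$ for $x>0$;
\item[(A2)] $G\colon[0,\bx]\to[0,\bx]$ is Lipschitz with a nonrandom constant $L$, $G(x)\ge x$ for all $x$, and $\Prob(G(x)>x)>0$ for $x<\bx$.
\end{itemize}
We write $v=-F$ and denote the flow of $x'=F(x)$ by $\pi_t$.

For a continuous function $\Lambda\ge0$ these rules define a Markov process $(\xi_t)_{t\ge0}$. Its distribution $\mu_t$ satisfies
\begin{equation}
\label{eq1}
\frac{d}{dt}\langle\mu_t,\psi\rangle=\langle\mu_t,F\psi'\rangle+\Lambda(t)\langle\mu_t,K\psi\rangle,
\quad K\psi(x)=h(x)\big(\E\psi(G(x))-\psi(x)\big),
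\end{equation}
for $\psi\in C^1[0,\bx]$. The mean susceptibility is $S(\mu)=\int(1-x)\,\mu(dx)$, and we put $S(t)=S(\mu_t)$.

Let $I$ be the number of infectives per head. We assume that $\Lambda=\beta_1I$, that a fraction $\beta_2$ of infections is transmissible, and that infectivity ends at rate $\gamma>0$. Then $I'=\beta_2\Lambda S-\gamma I$, and with $\beta=\beta_1\beta_2>0$ we obtain
\begin{equation}
\label{eq2}
\Lambda'(t)=\Lambda(t)\big(\beta S(t)-\gamma\big).
\end{equation}
The basic reproduction number is $R_0=\beta/\gamma$.

A \textit{solution} is a pair $(\mu_t,\Lambda(t))$ such that $\mu_t$ is the distribution of the process driven by $\Lambda$ and \eqref{eq2} holds. Two processes with the same initial distribution, driven by $\Lambda$ and $\tilde\Lambda$, satisfy $\|\mu_t-\tilde\mu_t\|\le2\int_0^t|\Lambda-\tilde\Lambda|\,ds$. The contraction principle and the bound $\Lambda(t)\le\Lambda(0)e^{\beta t}$ therefore give a unique global solution for every probability measure $\mu_0$ and every $\Lambda(0)\ge0$. An \textit{endemic equilibrium} is a constant solution with $\Lambda>0$.

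The stability theorem requires three further conditions:
\begin{itemize}
\item[(B1)] $F$ is nonincreasing;
\item[(B2)] $|G(x)-G(y)|\le|x-y|$ for all $x,y$;
\item[(B3)] either $\theta=0$, or there are a nondecreasing function $g_1>0$ and a function $g_2\ge0$ on $[0,\bx)$ such that
\[
\Prob(G(x)>y)=g_1(x)g_2(y)\quad\text{for } 0\le x\le y<\bx.
\]
\end{itemize}

The function $k(a)=\pi_a\bx$, $a\ge0$, is the \textit{waning curve}. It decreases to $0$ exponentially fast, because $v(x)\ge cx$ for some $c>0$. Since $k''=F'(k)F(k)$, condition (B1) holds if and only if $k$ is convex. Let
\[
\alpha(x)=k^{-1}(x)=\int_x^{\bx}\frac{dz}{v(z)},\qquad \alpha(0)=\infty .
\]
We call $\alpha(x)$ the \textit{immune age}. It grows with speed one between boosts, and a boost can only lower it. For a probability measure $\mu$ and $a\ge0$ we define
\[
U(a)=\mu\big((k(a),\bx]\big),\qquad
J(a)=\int_{[0,k(a)]}h(x)\Prob\big(G(x)>k(a)\big)\,\mu(dx).
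\]
Then $U(0)=0$ and $0\le J\le1-U$. For $\mu=\mu_t$ we write $U(t,a)$ and $J(t,a)$. The indicator of the event $\{\xi_t>k(b+t)\}$ changes only at boosts, and only from $0$ to $1$. Hence
\begin{equation}
\label{flux}
U(t,b+t)=U(s,b+s)+\int_s^t\Lambda(r)J(r,b+r)\,dr
\end{equation}
whenever $0\le s\le t$ and $b+s\ge0$.

\section{Constant force of infection}
\label{s:const}
In this section we use only (A1) and (A2).

\begin{lemma}
\label{l:doeblin}
For each $\lambda>0$ the process with $\Lambda\equiv\lambda$ has a unique stationary distribution $\nu_\lambda$. There are $C,\delta>0$ such that, for every continuous $\Lambda\ge0$,
\begin{equation}
\label{duhamel}
\|\mu_t-\nu_\lambda\|\le Ce^{-\delta t}\|\mu_0-\nu_\lambda\|+C\int_0^te^{-\delta(t-s)}|\Lambda(s)-\lambda|\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda\equiv\lambda$. Choose $g>0$ with $\Prob(G(0)\ge2g)>0$ and let $v_0=\min_{[g,\bx]}v$. Choose $t_0$ such that $k(t_0)\le1/2$ and $Lk(t_0)\le\min(g,v_0/4)$.

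Start the process at any point $x$. Consider the event that there is exactly one encounter in $[0,t_0+1]$, at a time $\tau\in(t_0,t_0+1)$, and that it results in a boost. On this event $\tau$ has density at least $\frac12\lambda e^{-\lambda(t_0+1)}$, and the immune age at time $t_0+1$ is
\[
\alpha(G(\pi_\tau x))+t_0+1-\tau .
\]
Suppose that $G(0)\ge2g$. Then $G(\pi_\tau x)\ge g$ and $|\alpha(G(\pi_\tau x))-\alpha(G(0))|\le1/4$. So the final age is a Lipschitz function of $\tau$, with constant at most $1+L\max v/v_0$, and its range contains the interval $\alpha(G(0))+(\frac14,\frac34)$. Its distribution therefore dominates a fixed multiple of Lebesgue measure on this interval. Averaging over $G$, we find a nonzero measure, independent of $x$, which is a lower bound for the transition probability at time $t_0+1$.

By Doeblin's theorem \cite[Chapter 16]{MT}, there is a unique stationary distribution, and the semigroup contracts signed measures of total mass zero exponentially fast in total variation. For general $\Lambda$ the generator differs from the one just considered by $(\Lambda(t)-\lambda)K$. The measure $K^*\mu_s$ has mass zero and norm at most $2$, so Duhamel's formula gives \eqref{duhamel}.
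\end{proof}

Fix $\lambda>0$ and let $U_*$ and $J_*$ be the functions associated with $\nu_\lambda$. By \eqref{flux},
\begin{equation}
\label{stat}
U_*(a)=\lambda\int_0^aJ_*(b)\,db,\qquad 0\le U_*'\le\lambda\quad\text{a.e.}
\end{equation}

\begin{lemma}
\label{l:stat}
The function $U_*$ is an increasing homeomorphism of $[0,\infty)$ onto $[0,1)$, and the mean immune age $\bar a=\int_0^\infty(1-U_*(a))\,da$ is finite.
\end{lemma}

\begin{proof}
If $x\le k(a)$ and $G(0)>(1+L)k(a)$, then $G(x)>k(a)$. Hence $J_*\ge c(1-U_*)$ for large $a$ and some $c>0$, and $1-U_*$ decays exponentially.

Suppose that $U_*$ is constant on an interval $(a_1,a_2)$. An individual avoids all encounters during a time $s$ with probability $e^{-\lambda s}$. By stationarity there is no mass at ages in $(a_1-s,a_2-s)$ for any $s\ge0$, so $U_*(a_2)=0$. Thus the largest point $x_0=k(a_0)$ of the support of $\nu_\lambda$ lies in $(0,\bx)$. By (A2) there is $\delta>0$ such that $\Prob(G(x)>y)>0$ for $x\in(x_0-\delta,x_0]$ and $y<x_0+\delta$. Since $h\ge1-x_0>0$ on $[0,x_0]$, we get $J_*>0$ on a left neighbourhood of $a_0$. This contradicts \eqref{stat}, because $U_*(a_0)=0$.
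\end{proof}

In particular $\nu_\lambda$ has a density and its support is $[0,\bx]$.

\begin{proposition}
\label{p:exist}
An endemic equilibrium exists if and only if
\begin{equation}
\label{R0}
1<R_0<\frac1{1-\bx},
\end{equation}
where the upper bound is $\infty$ for $\bx=1$.
\end{proposition}

\begin{proof}
The endemic equilibria are the pairs $(\nu_\lambda,\lambda)$ with $S(\nu_\lambda)=1/R_0$. The function $\lambda\mapsto S(\nu_\lambda)$ is continuous by \eqref{duhamel}, and it takes values in $(1-\bx,1)$. Let $j(x)=h(x)(\E G(x)-x)$. This function is Lipschitz and is positive on $[0,\bx)$. Taking $\psi(x)=x$ in \eqref{eq1} gives
\begin{equation}
\label{mean}
S'(t)=\langle\mu_t,v\rangle-\Lambda(t)\langle\mu_t,j\rangle,
\qquad \langle\nu_\lambda,v\rangle=\lambda\langle\nu_\lambda,j\rangle .
\end{equation}
Hence $\nu_\lambda$ converges weakly to $\delta_0$ as $\lambda\to0$ and to $\delta_{\bx}$ as $\lambda\to\infty$. So $S(\nu_\lambda)$ takes every value in $(1-\bx,1)$.
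\end{proof}

\begin{remark}
If $R_0\le1$, then $\Lambda$ is nonincreasing. A positive limit $\lambda$ would give $\beta S(t)\to\beta S(\nu_\lambda)<\gamma$ by \eqref{duhamel}, which contradicts \eqref{eq2}. Hence $\Lambda(t)\to0$, and \eqref{mean} shows that $\mu_t\to\delta_0$ weakly. If $R_0(1-\bx)\ge1$, then $\Lambda$ is nondecreasing: even the highest protection cannot contain the infection. We do not consider this case.
\end{remark}

\section{Transport functional}
\label{s:V}
We now assume (B1)--(B3). We fix $\lambda>0$ and write $\mu_*=\nu_\lambda$ and $S_*=S(\mu_*)$. Let $Y=U_*^{-1}$, with $Y(1)=\infty$. Then $\int_0^1Y=\bar a$ and $(1-p)Y(p)\le\bar a$ for $p<1$. For $a\ge0$ and $p\in[0,1]$ we put
\begin{equation}
\label{B}
B(a,p)=\int_{U_*(a)}^p(Y(s)-a)\,ds=\int_0^pY(s)\,ds-ap+\int_0^aU_*(b)\,db .
\end{equation}
By \eqref{stat} we have $Y(s)-Y(s')\ge(s-s')/\lambda$ for $s>s'$, so
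\begin{equation}
\label{Bbounds}
\frac{(p-U_*(a))^2}{2\lambda}\le B(a,p)\le a+\bar a .
\end{equation}
For a probability measure $\mu$ we define
\begin{align*}
V(\mu)&=\int_0^\infty v(k(a))\,B(a,U(a))\,da,\\
D(\mu)&=\int_0^\infty v'(k(a))\,v(k(a))\,B(a,U(a))\,da .
\end{align*}
Both functionals are bounded, since $\int_0^\infty av(k(a))\,da=\int_0^\infty k(a)\,da<\infty$. Both are nonnegative; for $D$ this follows from (B1).

For a Lipschitz function $\psi$, integration by parts gives
\[
\langle\mu-\mu_*,\psi\rangle=\int_0^\infty\psi'(k(a))\,v(k(a))\,(U(a)-U_*(a))\,da .
\]
As $\int_0^\infty v(k(a))\,da=\bx\le1$, the Cauchy--Schwarz inequality and \eqref{Bbounds} yield
\begin{equation}
\label{CS}
\langle\mu-\mu_*,\psi\rangle^2\le2\lambda\int_0^\infty\psi'(k(a))^2\,v(k(a))\,B(a,U(a))\,da .
\end{equation}

To estimate the effect of boosts on $V$ we use the cost
\[
\Delta(x,y)=\int_y^x\frac{x-z}{v(z)}\,dz\ge0,\qquad x\in[0,\bx],\ y\in(0,\bx].
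\]
With $\varphi(x)=\int_x^{\bx}\alpha(z)\,dz$ we have
\begin{equation}
\label{young}
\Delta(x,k(b))=\varphi(x)+bx-\int_0^bk(s)\,ds,
\end{equation}
because both sides have the same derivative in $x$ and vanish at $x=k(b)$. One can check that $V(\mu)$ is the mean of $\Delta$ under the monotone coupling of $\mu$ and $\mu_*$. This explains the definition of $V$, but we shall not use it.

\begin{lemma}
\label{l:contr}
We have $\Delta(G(x),G(y))\le\Delta(x,y)$.
\end{lemma}

\begin{proof}
The change of variables formula for Lipschitz maps gives
\[
\Delta(G(x),G(y))=\int_y^x\frac{(G(x)-G(z))\,G'(z)}{v(G(z))}\,dz .
\]
By (B2) the numerator is at most $|x-z|$ in absolute value. By (B1) and (A2) we have $v(G(z))\ge v(z)$.
\end{proof}

Let $A$ be a random variable with distribution function $U_*$, independent of $G$, and let $A^+=\alpha(G(k(A)))$. Thus $A$ is the immune age at equilibrium and $A^+\le A$ is the age after a boost.

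\begin{lemma}
\label{l:psd}
Let $\rho$ be a bounded Borel function on $[0,\infty)$. Then
\begin{equation}
\label{lin}
\E\Big[h(k(A))\int_{A^+}^A\rho(s)\,ds\Big]=\frac1\lambda\E\rho(A)
\end{equation}
and
\begin{equation}
\label{quad}
\theta\,\E\Big[\rho(A)\int_{A^+}^A\rho(s)\,ds\Big]\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
All integrals below converge absolutely, because $\E A<\infty$. We have $\E[h(k(A))\mathbf 1_{\{A^+<s\le A\}}]=J_*(s)$, and $A$ has density $\lambda J_*$. This proves \eqref{lin}.

To prove \eqref{quad} we may assume the product form in (B3). The function $g_2(y)=\Prob(G(0)>y)/g_1(0)$ is bounded. For $b>0$ put
\[
H(b)=\int_0^b\rho(s)g_2(k(s))\,ds,\qquad
N(b)=g_1(k(b))\int_{[0,k(b)]}hg_1\,d\mu_* .
\]
Then $g_1(k(b))J_*(b)=g_2(k(b))N(b)$, and $\Prob(A^+<s\mid A=b)=g_1(k(b))g_2(k(s))$ for $0<s\le b$. Hence
\begin{align*}
\E\Big[\rho(A)\int_{A^+}^A\rho(s)\,ds\Big]
&=\lambda\int_0^\infty\rho(b)\,g_1(k(b))\,H(b)\,J_*(b)\,db\\
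&=\lambda\int_0^\infty N(b)H(b)H'(b)\,db .
\end{align*}
The function $N$ is nonnegative and nonincreasing, so it is a mixture of indicators of intervals $(0,b_0)$. Since $\int_0^{b_0}HH'=H(b_0)^2/2\ge0$, the last integral is nonnegative.
\end{proof}

\begin{lemma}
\label{l:boost}
For every probability measure $\mu$,
\begin{equation}
\label{boost}
\int_0^\infty v(k(a))\big(Y(U(a))-a\big)J(a)\,da\le-\frac{S(\mu)-S_*}{\lambda},
\end{equation}
where the integrand is taken to be $0$ if $U(a)=1$.
\end{lemma}

\begin{proof}
The integral converges absolutely, since $Y(U)J\le Y(U)(1-U)\le\bar a$. Let $Q(y)=\mu((y,\bx])$ and
\[
X(b)=\inf\{y\in[0,\bx]\colon Q(y)\le U_*(b)\}.
\]
The function $X$ is nonincreasing, and $X(b)>y$ if and only if $b<Y(Q(y))$. Consequently $X(A)$ has distribution $\mu$, and $Y(Q(y))=\int_0^\infty\mathbf 1_{\{X(s)>y\}}\,ds$. Substituting $y=k(a)$ and using Fubini's theorem, we write the left-hand side of \eqref{boost} as
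\begin{equation}
\label{boost2}
\E\Big[h(X(A))\int_{X(A)}^{G(X(A))}\big(Y(Q(y))-\alpha(y)\big)\,dy\Big].
\end{equation}

Let $0\le b^+\le b$, $x=X(b)$ and $x\le x^+\le\bx$. Since $X$ is nonincreasing,
\begin{align*}
\int_x^{x^+}Y(Q(y))\,dy&=\int_0^b\big(\min(X(s),x^+)-x\big)\,ds\\
&\le b^+x^+-bx+\int_{b^+}^bX(s)\,ds .
\end{align*}
Put $\rho=X-k$. By \eqref{young},
\[
\int_x^{x^+}\big(Y(Q(y))-\alpha(y)\big)\,dy\le\Delta(x^+,k(b^+))-\Delta(x,k(b))+\int_{b^+}^b\rho(s)\,ds .
\]
We apply this with $b=A$, $b^+=A^+$ and $x^+=G(X(A))$. Then $k(b^+)=G(k(b))$, so the difference of the two costs is nonpositive by Lemma~\ref{l:contr}. Moreover $0\le h(X(A))=h(k(A))-\theta\rho(A)$. By Lemma~\ref{l:psd}, the expression \eqref{boost2} is at most
\[
\E\Big[\big(h(k(A))-\theta\rho(A)\big)\int_{A^+}^A\rho(s)\,ds\Big]\le\frac1\lambda\E\rho(A)=\frac{S_*-S(\mu)}\lambda .\qedhere
\]
\end{proof}

\begin{proposition}
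\label{p:diss}
Assume {\rm(A1)--(A2)} and {\rm(B1)--(B3)}. For every initial distribution and every continuous $\Lambda\ge0$, the function $t\mapsto V(\mu_t)$ is locally absolutely continuous and
\begin{equation}
\label{diss}
\frac{d}{dt}V(\mu_t)\le-D(\mu_t)-\Big(\frac{\Lambda(t)}\lambda-1\Big)(S(t)-S_*)\quad\text{a.e.}
\end{equation}
\end{proposition}

\begin{proof}
Let $\Theta(t,a)=v(k(a))B(a,U(t,a))$ for $a\ge0$ and $\Theta(t,a)=0$ for $a<0$. Note that $\Theta(t,0)=0$. By \eqref{flux}, the function $t\mapsto U(t,b+t)$ is nondecreasing and locally Lipschitz on its domain. The function $p\mapsto\int_0^pY$ is absolutely continuous. So \eqref{B} shows that $t\mapsto\Theta(t,b+t)$ is locally absolutely continuous for each $b\in\mathbb R$. Where $a=b+t>0$, its derivative is
\[
-v'(k)v(k)B(a,U)+v(k)(U_*-U)+\Lambda(t)\,v(k)\big(Y(U)-a\big)J
\]
almost everywhere, with $k=k(a)$, $U=U(t,a)$ and $J=J(t,a)$. On bounded time intervals this is at most $Cv(k(a))(1+a)$ in absolute value.

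We may therefore integrate with respect to $b$ and use $V(\mu_t)=\int_{\mathbb R}\Theta(t,b+t)\,db$. The first term gives $-D(\mu_t)$. The second gives $S(t)-S_*$, because $\int_0^\infty v(k)U\,da=1-S(t)$. By Lemma~\ref{l:boost} the third gives at most $-\Lambda(t)(S(t)-S_*)/\lambda$.
\end{proof}

\section{Asymptotic stability}
\label{s:stab}

\begin{theorem}
\label{t:stab}
Assume {\rm(A1)--(A2)}, {\rm(B1)--(B3)} and \eqref{R0}. Then system \eqref{eq1}--\eqref{eq2} has a unique endemic equilibrium $(\mu_*,\Lambda_*)$. It is stable in the sense of Lyapunov with respect to the norm $\|\mu\|+|\Lambda|$, and every solution with $\Lambda(0)>0$ satisfies
\begin{equation}
\label{conv}
\lim_{t\to\infty}\big(\|\mu_t-\mu_*\|+|\Lambda(t)-\Lambda_*|\big)=0 .
\end{equation}
If $F'<0$ on $[0,\bx]$, then the convergence is exponential, with a rate which does not depend on the solution.
\end{theorem}

\begin{proof}
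By Proposition~\ref{p:exist} there is an endemic equilibrium $(\mu_*,\lambda)$, and $S_*=\gamma/\beta$. We use this $\lambda$ in Section~\ref{s:V}. Uniqueness will follow from \eqref{conv}.

\textit{Step 1: a Lyapunov functional.} Let $u=\Lambda/\lambda$, so that $u'=\beta u(S-S_*)$. Put
\[
\mathcal L(t)=V(\mu_t)+\beta^{-1}\big(u(t)-1-\ln u(t)\big).
\]
The derivative of the second term is $(u-1)(S-S_*)$. Hence \eqref{diss} gives
\begin{equation}
\label{lyap}
\mathcal L'(t)\le-D(\mu_t)\le0 .
\end{equation}
It follows that $\Lambda$ stays in a compact subset of $(0,\infty)$, that $\Lambda$ is Lipschitz on $[0,\infty)$, and that $\int_0^\infty D(\mu_t)\,dt<\infty$.

By dominated convergence, $V(\mu)\to0$ as $\|\mu-\mu_*\|\to0$. So for initial data close to the equilibrium, \eqref{lyap} keeps $|\Lambda(t)-\lambda|$ small for all $t$. Then \eqref{duhamel} keeps $\|\mu_t-\mu_*\|$ small. This proves stability.

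\textit{Step 2: convergence near $x=0$.} Choose $x_1\in(0,\bx)$ such that $v'>0$ on $[0,x_1]$. Let $\psi\in C^1$ vanish on $[x_1,\bx]$. By \eqref{CS} we have $\langle\mu_t-\mu_*,\psi\rangle^2\le CD(\mu_t)$. Thus the function $t\mapsto\langle\mu_t-\mu_*,\psi\rangle$ is square integrable. It is also Lipschitz by \eqref{eq1}, and so
\begin{equation}
\label{low}
\lim_{t\to\infty}\langle\mu_t-\mu_*,\psi\rangle=0 .
\end{equation}
By uniform approximation, \eqref{low} holds for every continuous $\psi$ vanishing on $[x_1,\bx]$.

\textit{Step 3: convergence of the force of infection.} Take $\psi(x)=(x_1-x)_+^2$. The functions $F\psi'$ and $K\psi$ are continuous. Both vanish on $[x_1,\bx]$, the second because $G(x)\ge x$. Stationarity and Lemma~\ref{l:stat} give
\[
-\lambda\langle\mu_*,K\psi\rangle=\langle\mu_*,F\psi'\rangle>0 .
\]
From \eqref{eq1} and \eqref{low} we obtain
\[
\frac d{dt}\langle\mu_t,\psi\rangle=(\Lambda(t)-\lambda)\langle\mu_*,K\psi\rangle+o(1)\quad\text{as }t\to\infty .
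\]
Since $\langle\mu_t,\psi\rangle$ converges, $\int_t^{t+s}(\Lambda(r)-\lambda)\,dr\to0$ for each fixed $s>0$. As $\Lambda$ is Lipschitz, $\Lambda(t)\to\lambda$. Now \eqref{duhamel} yields \eqref{conv}.

\textit{Step 4: exponential rate.} Suppose that $v'\ge c_0>0$, so that $D\ge c_0V$. By Step 3 we may assume that $1/2\le u\le2$ from some time on. The constants below then do not depend on the solution. Let $m_0=\langle\mu_*,v\rangle>0$ and $V=V(\mu_t)$. From \eqref{mean} and \eqref{CS} we get
\[
|S-S_*|\le C\sqrt V,\qquad |S'+m_0(u-1)|\le C\sqrt V .
\]
For small $\varepsilon>0$ the function $\mathcal L_\varepsilon=\mathcal L+\varepsilon(u-1)(S-S_*)$ lies between two positive multiples of $V+(u-1)^2$. Moreover
\begin{align*}
\mathcal L_\varepsilon'&\le-c_0V+\varepsilon\big(\beta u(S-S_*)^2-m_0(u-1)^2+C|u-1|\sqrt V\,\big)\\
&\le-\tfrac12c_0V-\tfrac12\varepsilon m_0(u-1)^2
\end{align*}
if $\varepsilon$ is small enough. Hence $\Lambda(t)-\lambda$ decays exponentially, and so does $\|\mu_t-\mu_*\|$ by \eqref{duhamel}.
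\end{proof}

\section{Periodic solutions}
\label{s:per}
We now show that neither (B1) nor (B2) can be dropped. Let $\theta=0$ and let $F$ satisfy (A1) on an interval $[0,x_0]$, where $x_0\le1$. Fix $m\in(0,x_0)$ and $\kappa\ge0$ such that
\begin{equation}
\label{sigma}
\sigma=\kappa v(m)-v'(m)>0 .
\end{equation}
We can take $\kappa=0$ if $F'(m)>0$, and a large $\kappa$ in any case. Choose $\beta$ with $q=\beta v(m)>\sigma^2/4$, and let $\gamma=\beta(1-m)$. For small $\eta>0$ let $\Pi$ be the projection of $\mathbb R$ onto $[m-\eta,m+\eta]$, and put
\begin{equation}
\label{G}
\bx=m+\eta,\qquad G(x)=\Pi\Big(x+\eta^3\big(1+\kappa(\Pi(x)-m)\big)\Big).
\end{equation}
This map is deterministic and nondecreasing, and it satisfies (A2) with $L=1+\kappa\eta^3$. Condition \eqref{R0} holds, since $R_0=1/(1-m)$.

We introduce the variables
\[
Z_t=\frac{\xi_t-m}\eta\in\Big[-\frac m\eta,1\Big],\qquad \eta^3\Lambda(t)=v(m)+\eta\omega(t).
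\]
Let $\hat z$ denote the projection of $z$ onto $[-1,1]$, and let $d(z)=1+\kappa\eta\hat z$. The process $Z$ moves with velocity $-v(m+\eta Z)/\eta$. At rate $\Lambda(t)$ it jumps to the projection of $Z+\eta^2d(Z)$ onto $[-1,1]$. Equation \eqref{eq2} becomes
\begin{equation}
\label{omega}
\omega'=-(q+\beta\eta\omega)\E Z_t .
\end{equation}

As $\eta\to0$, the process $Z$ will follow the equation with reflection
\begin{equation}
\label{refl}
z'=\omega+\sigma z+\ell,\qquad z\in[-1,1].
\end{equation}
Here $\ell=0$ if $|z|<1$, $\ell\ge0$ if $z=-1$, and $\ell\le0$ if $z=1$. For continuous $\omega$ and $z(0)=z_0\in[-1,1]$ this equation has a unique locally Lipschitz solution $\Phi^\omega_t(z_0)$ (see \cite{Brezis}), and $|\ell|\le|\omega|+\sigma$ a.e. By uniqueness, $\Phi^\omega_t(z_0)$ is nondecreasing in $z_0$. Any two solutions satisfy $(z-\tilde z)(\ell-\tilde\ell)\le0$, so
\begin{equation}
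\label{lip}
|\Phi^\omega_t(z_0)-\Phi^{\tilde\omega}_t(\tilde z_0)|\le e^{\sigma t}\Big(|z_0-\tilde z_0|+\int_0^t|\omega-\tilde\omega|\,ds\Big).
\end{equation}

\begin{lemma}
\label{l:cycle}
The system formed by \eqref{refl} and $\omega'=-qz$ has a solution $(z^\circ,\omega^\circ)$ which changes sign under a time shift by some $T/2>0$, and so is $T$-periodic. There are $\tau\in(0,T/4)$ and $c>0$ such that $z^\circ=1$ and $\omega^\circ+\sigma\ge c$ on $[-\tau,\tau]$.
\end{lemma}

\begin{proof}
Start from $(z,\omega)=(1,-\sigma)$ and let $\Omega=(q-\sigma^2/4)^{1/2}$. Without reflection we would have
\[
z'(t)=-\frac q\Omega\, e^{\sigma t/2}\sin\Omega t,\qquad z(\pi/\Omega)=-e^{\sigma\pi/(2\Omega)}<-1 .
\]
So $z$ decreases and reaches $-1$ with $z'=\omega-\sigma<0$. It then stays at $-1$ while $\omega$ increases with speed $q$, until the state is $(-1,\sigma)$. This is the negative of the initial state, and the system is odd. It remains to move the origin of time to the middle of a stay at $z=1$.
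\end{proof}

Let $M=1+\max|\omega^\circ|$ and $W_t=(-1-Z_t)_+$.

\begin{lemma}
\label{l:track}
There is a function $\varepsilon(\eta)>0$, tending to $0$ as $\eta\to0$, with the following property for small $\eta$. If $\E W_0^2\le\eta$ and $|\omega|\le M$ on $[0,t_*]$, where $t_*\le2T$, then
\begin{align*}
\E\big(Z_t-\Phi^\omega_t(\hat Z_0)\big)^2&\le\varepsilon(\eta)&&\text{for }0\le t\le t_*,\\
\E W_t^2&\le\eta&&\text{for }T/2\le t\le t_* .
\end{align*}
\end{lemma}

\begin{proof}
All constants and all $o(1)$ terms below are uniform in $\omega$ and $Z_0$. For small $\eta$ we have $0<d\le2$, and $\Lambda$ lies between two positive multiples of $\eta^{-3}$.

Condition on $Z_0$, and let $z=\Phi^\omega_t(\hat Z_0)$ and $y=Z_t-z$. Note that $W\le|y|$. For every $s\in\mathbb R$ we have $(\hat s-z)^2\le(s-z)^2-(s-\hat s)^2$. Applying this with $s=Z+\eta^2d$, we bound $\frac d{dt}\E y^2$ by the expectation of
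\[
2y\Big[\Lambda\eta^2d-\frac{v(m+\eta Z)}\eta-\omega-\sigma z\Big]-2y\ell+\Lambda\eta^4d^2-\Lambda(W-2\eta^2)_+^2 .
\]
We have
\begin{align*}
\Lambda\eta^2d&=v(m)/\eta+\omega+\kappa v(m)\hat Z+O(\eta),\\
v(m+\eta Z)/\eta&=v(m)/\eta+v'(m)\hat Z+o(1)+O(W).
\end{align*}
So the square bracket equals $\sigma y+o(1)+O(W)$, and the first term is at most $Cy^2+o(1)$. If $z=1$, then $y\le0$ and $\ell\le0$. If $z=-1$, then $-y\le W$ and $\ell\ge0$. In all cases $-2y\ell\le CW$. Finally, $\Lambda\eta^4d^2=O(\eta)$ and
\[
CW-\Lambda(W-2\eta^2)_+^2\le2C\eta^2+C^2/(4\Lambda).
\]
Therefore $\frac d{dt}\E y^2\le C\E y^2+o(1)$. Since $|y(0)|=W_0$, Gronwall's inequality gives the first claim.

We always have $W\le1/\eta$. After each jump $W=0$, and between jumps $W$ grows with speed at most $C/\eta$. The jump rate is at least $c_1\eta^{-3}$ for some $c_1>0$. Hence $\E W_t^2\le C\eta^4+\eta^{-2}\exp(-c_1t\eta^{-3})$, which gives the second claim.
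\end{proof}

\begin{theorem}
\label{t:per}
Let $\theta=0$, let $m,\kappa,\beta,\gamma$ be as above, and let $\bx$ and $G$ be given by \eqref{G}. For all sufficiently small $\eta$, system \eqref{eq1}--\eqref{eq2} has a nonconstant periodic solution with $\Lambda>0$.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the set of distributions of $Z_0$ such that
\[
\E(1-Z_0)^2\le\varepsilon(\eta),\qquad \E W_0^2\le\eta .
\]
This set is nonempty, convex and weakly compact. Consider a solution with initial distribution in $\mathcal K$ and with $\omega(0)=\omega^\circ(0)$. As long as $t\le2T$ and $|\omega|\le M$, Lemma~\ref{l:track} and \eqref{lip} give
\[
|\E Z_t-z^\circ(t)|\le C\sqrt{\varepsilon(\eta)}+C\int_0^t|\omega-\omega^\circ|\,ds .
\]
By \eqref{omega} we also have $|(\omega-\omega^\circ)'|\le q|\E Z_t-z^\circ|+C\eta$. Gronwall's inequality shows that, for small $\eta$, the bound $M$ is not reached and
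\begin{equation}
\label{close}
\sup_{0\le t\le2T}\Big(|\omega(t)-\omega^\circ(t)|+|\E Z_t-z^\circ(t)|+|\Phi^\omega_t(1)-z^\circ(t)|\Big)=o(1),
\end{equation}
uniformly on $\mathcal K$.

On $[T/2-\tau,T/2+\tau]$ we have $z^\circ=-1$ and $\omega^\circ-\sigma\le-c$. By \eqref{close}, at the start of this interval $\Phi^\omega_t(1)=-1+o(1)$, and on the interval $\omega+\sigma\Phi^\omega_t(1)\le-c/2$. Hence $\Phi^\omega_{T/2}(1)=-1$ for small $\eta$. By monotonicity $\Phi^\omega_{T/2}(z_0)=-1$ for all $z_0$, so all these trajectories coincide for $t\ge T/2$. The same argument on $[T-\tau,T+\tau]$ shows that
\[
\Phi^\omega_t(z_0)=1\quad\text{for all }z_0\in[-1,1]\text{ and }|t-T|\le\tau/2 .
\]
By Lemma~\ref{l:track}, the distribution of $Z_t$ belongs to $\mathcal K$ whenever $|t-T|\le\tau/2$.

On this interval $\omega^\circ(t)=\omega^\circ(0)-q(t-T)$, and $\omega'\le-q/2$ by \eqref{omega} and \eqref{close}. So it contains exactly one time $t'$ with $\omega(t')=\omega^\circ(0)$. We obtain a return map of $\mathcal K$ into itself, which sends the distribution of $Z_0$ to that of $Z_{t'}$.

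This map is weakly continuous. Indeed, for fixed $\eta$, couple two processes so that they jump together at rate $\min(\Lambda,\tilde\Lambda)$. Since $F$ and $G$ are Lipschitz, the function $\E|\xi_t-\tilde\xi_t|+|\Lambda(t)-\tilde\Lambda(t)|$ grows at most exponentially on $[0,2T]$. So solutions depend continuously on the initial distribution in the Kantorovich metric, which metrizes weak convergence on $[0,\bx]$. The time $t'$ is continuous because $\omega'\le-q/2$ near it.

By the Schauder--Tychonoff theorem the return map has a fixed point. The corresponding solution is periodic, and by \eqref{close} it is not constant.
\end{proof}

The proof shows more. By iteration, every solution which starts in $\mathcal K$ with $\omega(0)=\omega^\circ(0)$ oscillates forever, and $S(t)$ ranges over an interval of length $(2+o(1))\eta$ in each cycle.

\begin{corollary}
\label{c:iff}
Let $F$ satisfy {\rm(A1)} on $[0,x_0]$, where $x_0\le1$. Consider all systems \eqref{eq1}--\eqref{eq2} with this $F$, with $\bx\le x_0$, and with $\theta,G,\beta,\gamma$ satisfying {\rm(A2)}, {\rm(B2)}, {\rm(B3)} and \eqref{R0}. The following conditions are equivalent:
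\begin{enumerate}[\rm(a)]
\item the waning curve $a\mapsto\pi_ax_0$ is convex;
\item in each of these systems an endemic equilibrium attracts all solutions with $\Lambda(0)>0$;
\item none of these systems has a nonconstant periodic solution with $\Lambda>0$.
\end{enumerate}
If {\rm(B2)} is weakened to $|G(x)-G(y)|\le L|x-y|$ with any $L>1$, then {\rm(b)} and {\rm(c)} fail for every $F$.
\end{corollary}

\begin{proof}
Theorem~\ref{t:stab} shows that (a) implies (b), and clearly (b) implies (c). If (a) fails, then $F'(m)>0$ for some $m\in(0,x_0)$, and Theorem~\ref{t:per} with $\kappa=0$ contradicts (c). For the last claim, take any $m$, choose $\kappa$ satisfying \eqref{sigma}, and let $\eta$ be so small that $1+\kappa\eta^3\le L$.
\end{proof}

\section{Examples and final remarks}
\label{s:examples}
In the examples we assume \eqref{R0}.

\begin{example}[Exponential decay of protection]
Let $F(x)=-cx$ and $\theta=0$. Theorem~\ref{t:stab} gives exponential convergence for every non-expansive $G$ satisfying (A2). This includes the constant boost with a ceiling, $G(x)=\min(x+r,\bx)$ with $r>0$, and the proportional boost $G(x)=x+r(\bx-x)$ with $0<r\le1$. In this case $c\,\Delta(x,y)=x\ln(x/y)-x+y$, and $D=cV$.
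\end{example}

\begin{example}[Susceptibility dependent on the time since infection]
Let $\theta=1$ and $G\equiv\bx$. Then (B3) holds with $g_1=g_2=1$. The immune age is the time since the last infection, and its density satisfies
\begin{gather*}
\frac{\partial n}{\partial t}+\frac{\partial n}{\partial a}=-\Lambda(t)(1-k(a))\,n,\qquad n(t,0)=\Lambda(t)S(t),\\
S(t)=\int_0^\infty(1-k(a))\,n(t,a)\,da .
\end{gather*}
This is the reinfection mechanism of \cite{KM32} with instantaneous boosting. By Theorem~\ref{t:stab}, the endemic equilibrium is globally stable if the susceptibility $1-k(a)$ is concave. For the exponential law $k(a)=e^{-ca}$ considered in \cite{KB}, this holds for all $R_0>1$, $\gamma>0$ and $c>0$.
\end{example}

\begin{example}[Random boosts]
The following maps satisfy (A2), (B2) and (B3) for every $\theta\in[0,1]$. The first is $G(x)=\max(x,\zeta)$, where $\zeta$ has values in $[0,\bx]$ and $\bx$ belongs to its support. Here $g_1=1$ and $g_2(y)=\Prob(\zeta>y)$. The second is $G(x)=\min(x+\zeta,\bx)$, where $\zeta$ is exponential with parameter $r$. Here $g_1(x)=e^{rx}$ and $g_2(y)=e^{-ry}$.
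\end{example}

\begin{example}[Antibody titres]
Suppose that the antibody titre satisfies $y'=-cy$ and that protection is the Hill function $x=y^n/(1+y^n)$. Then $F(x)=-cnx(1-x)$, and (B1) holds if and only if $\bx\le1/2$. So periodic solutions are impossible under (B2) and (B3) if titres never exceed the $50\%$ protective level. For every higher ceiling they occur for some non-expansive boosting map which respects that ceiling. For $x=1-e^{-y}$ the critical level is $1-e^{-1}$. This is consistent with the oscillations found numerically in \cite{TMS}, in a related model with a Hill function and titres well above its midpoint.
\end{example}

We end with the limits of these results. Corollary~\ref{c:iff} concerns all boosting rules at once. A particular rule may give stability for a non-convex waning curve, and the periodic solutions of Theorem~\ref{t:per} use $\theta=0$ and small, frequent boosts. For $\theta>0$ the product form in (B3) is used only in \eqref{quad}, and we do not know whether it can be removed.

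Our model has an exponential infectious period and no demography. Since boosting is instantaneous, infectives are not withdrawn from the population exposed to infection. The models of \cite{TY,FPPZ} do withdraw them, so Theorem~\ref{t:stab} does not settle the conjecture in \cite{FPPZ}. Inequality \eqref{diss} holds for an arbitrary force of infection, however, and can therefore be combined with feedback laws other than \eqref{eq2}.

\begin{thebibliography}{99}

\bibitem{BPR} M.~V. Barbarossa, M. Polner, G. R\"ost, Stability switches induced by immune system boosting in an SIRS model with discrete and distributed delays, SIAM J. Appl. Math. 77 (2017), 905--923.

\bibitem{BR} M.~V. Barbarossa, G. R\"ost, Immuno-epidemiology of a population structured by immune status: a mathematical study of waning immunity and immune system boosting, J. Math. Biol. 71 (2015), 1737--1770.

\bibitem{Brezis} H. Br\'ezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, Amsterdam, 1973.

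\bibitem{CJ} G. Carlier, C. Jimenez, On Monge's problem for Bregman-like cost functions, J. Convex Anal. 14 (2007), 647--655.

\bibitem{DGKT} O. Diekmann, W.~F. de Graaf, M.~E.~E. Kretzschmar, P.~F.~M. Teunis, Waning and boosting: on the dynamics of immune status, J. Math. Biol. 77 (2018), 2023--2048.

\bibitem{KB} M. El Khalifi, T. Britton, Extending SIRS epidemics to allow for gradual waning of immunity, arXiv:2211.09062.

\bibitem{FPPZ} R. Forien, G. Pang, \'E. Pardoux, A.~B. Zotsa-Ngoufack, Stochastic epidemic models with varying infectivity and waning immunity, arXiv:2210.04667.

\bibitem{FP} N. Fournier, B. Perthame, A non-expanding transport distance for some structured equations, arXiv:2102.04092.

\bibitem{GZ} H. Gu\'erin, A.~B. Zotsa-Ngoufack, A stochastic epidemic model with memory of the last infection and waning immunity, arXiv:2505.00601.

\bibitem{HSD} H.~W. Hethcote, H.~W. Stech, P. van den Driessche, Nonlinear oscillations in epidemic models, SIAM J. Appl. Math. 40 (1981), 1--9.

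\bibitem{Inaba} H. Inaba, Kermack and McKendrick revisited: the variable susceptibility model for infectious diseases, Japan J. Indust. Appl. Math. 18 (2001), 273--292.

\bibitem{KM32} W.~O. Kermack, A.~G. McKendrick, Contributions to the mathematical theory of epidemics. II. The problem of endemicity, Proc. Roy. Soc. London Ser. A 138 (1932), 55--83.

\bibitem{Levin} J.~J. Levin, The asymptotic behavior of the solution of a Volterra equation, Proc. Amer. Math. Soc. 14 (1963), 534--541.

\bibitem{MT} S.~P. Meyn, R.~L. Tweedie, Markov Chains and Stochastic Stability, 2nd ed., Cambridge University Press, 2009.

\bibitem{PR20} K. Pich\'or, R. Rudnicki, Dynamics of antibody levels: asymptotic properties, Math. Methods Appl. Sci. 43 (2020), 10490--10499.

\bibitem{PR23} K. Pich\'or, R. Rudnicki, Asymptotic properties of a general model of immune status, arXiv:2212.13147.

\bibitem{SPWBR} F. Scarabel, M. Polner, D. Wylde, M.~V. Barbarossa, G. R\"ost, Bistability and complex bifurcation diagrams generated by waning and boosting of immunity, arXiv:2504.06715.

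\bibitem{TY} H.~R. Thieme, J. Yang, An endemic model with variable re-infection rate and applications to influenza, Math. Biosci. 180 (2002), 207--235.

\bibitem{TMS} R.~J. Tobin, J.~M. McCaw, F.~M. Shearer, The role of antibody-mediated immunity in shaping the seasonality of respiratory viruses, arXiv:2511.15070.

\bibitem{Willems} J.~C. Willems, Dissipative dynamical systems. Part I: General theory, Arch. Rational Mech. Anal. 45 (1972), 321--351.

\end{thebibliography}

\end{document}
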